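\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\I}{\mathbf I}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Percolation on the Stationary Measures of the Voter Model:\\ Sharpness of the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extremal stationary measures of the voter model on $\Z^d$, $d\ge3$, are shown to have a sharp percolation transition: at every density below the critical one, connection probabilities decay at least stretched exponentially. This holds for every interaction range. Duality bounds products of spins by sums over pairings, and this allows the long range correlations to be exchanged for a small change of density. It follows that the thresholds for percolation, for infinite mean cluster size and for the crossing of annuli coincide.
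\end{abstract}

\section{Introduction and statement of key results}

A percolation transition is called sharp if clusters have rapidly decaying tails throughout the subcritical phase. Sharpness is classical for independent percolation \cite{Men,AB}. It has more recently been proved for some models whose correlations decay like $|x|^{2-d}$, notably the Gaussian free field \cite{DGRS} and the vacant set of random interlacements \cite{DGRST}.

The stationary voter model has the same decay of correlations, and its percolation has been studied since \cite{LS,BLM}. R\'ath and Valesin \cite{RV} proved stretched exponential decay at sufficiently small densities, when $d\ge5$ or the range is large. To our knowledge it has remained open whether fast decay persists up to the critical density. We show that it does.

Section \ref{s1.1} defines the model and section \ref{s1.2} states the theorem. Section \ref{s1.3} gives a consequence and credits the ideas used.

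\subsection{The model.}\label{s1.1}
Fix $d\ge3$ and a range $R\ge1$. In the voter model each site $z$, at rate one, copies the opinion of a site $y$ chosen uniformly with $0<|y-z|_1\le R$.

We use the dual description, in which time runs into the past. Each site $z$ carries a rate one Poisson process of \emph{arrows} on $(0,\infty)$, each pointing to such a random $y$. The paths that follow the arrows are coalescing random walks. Two sites are in the same class if their paths from time $0$ eventually meet. Give the classes independent Bernoulli($\alpha$) labels, and let $\omega(x)$ be the label of the class of $x$. The laws $\mu_\alpha$ of $\omega$, for $\alpha\in[0,1]$, are the extremal stationary measures \cite{Lig}.

A site is \emph{open} if $\omega(x)=1$. We write $U\lr V$ if a nearest neighbour path of open sites joins $U$ to $V$. Distances are in the supremum norm, $B_n(x)$ is the ball of radius $n$, $B_n=B_n(0)$, and $\partial B_n=\{x:|x|=n\}$. Set
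\[
\alpha_c=\sup\{\alpha:\mu_\alpha(0\lr\infty)=0\},\qquad
\alpha_*=\sup\{\alpha:\inf_{n\ge1}\mu_\alpha(B_n\lr\partial B_{2n})=0\}.
\]
Clearly $\alpha_*\le\alpha_c$.

\subsection{Statement of main theorem}\label{s1.2}
\begin{Theorem}\label{T1}
For all $d\ge3$ and $R\ge1$ we have $\alpha_*=\alpha_c$. For every $\alpha<\alpha_c$ there are $c,C>0$ such that
\begin{equation}\label{decay}
\mu_\alpha(0\lr\partial B_n)\le C\exp(-n^c)\qquad\mbox{for all }n\ge1.
\end{equation}
\end{Theorem}

\noindent\textbf{Remarks.}

\textbf{1. The critical density.} It is shown in \cite{RV} that $0<\alpha_c<1$ when $d\ge5$, and when $d\ge3$ and $R$ is large. We neither use nor extend this. In particular we do not decide whether $\alpha_c>0$ when $d=3$ and $R=1$.

\textbf{2. The rate.} The exponent $c$ given by the proof is small. We do not identify the true rate of decay, nor do we study finite clusters above $\alpha_c$.

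\subsection{Related work and applications.}\label{s1.3}
\textbf{Cluster sizes.} A cluster with $v$ sites has diameter at least of order $v^{1/d}$. Theorem \ref{T1} therefore has the following consequence.
\begin{Corollary}
For $\alpha<\alpha_c$ the size of the open cluster of the origin has a stretched exponential tail. In particular, $\alpha_c$ is the supremum of the densities at which its mean is finite.
\end{Corollary}

\noindent\textbf{Sums over pairings.} Garrod, Poplavskyi, Tribe and Zaboronski \cite{GPTZ} use products of spins as duality functions on $\Z$. The dual particles move freely and vanish in pairs, and the expectation is a Pfaffian, a signed sum over pairings of two-point functions. The signs rely on the order of $\Z$. The unsigned sum, however, is an upper bound in every dimension (Lemma \ref{wick}), in analogy with Newman's Gaussian inequality for ferromagnets \cite{New}. This is how we control the long range correlations. Annihilating walks are also used, for a different estimate, in \cite{RV}.

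\medskip
\noindent\textbf{Sharpness for dependent models.} Other sharpness results include \cite{vdB} for the planar contact process and \cite{HM} for short range dependence. Our overall plan is that of Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS}. One shows that very unlikely disconnection forces percolation, and otherwise interpolates to a short range model by surgery on pivotal boxes.

Their argument rests on a decomposition of the free field into independent Gaussian fields. Here Proposition \ref{interp} takes its place. We replace their bridging construction by a passage time bound, modelled on the theorem of Chayes \cite{Cha} for critical first passage percolation. We also borrow the merging argument of Benjamini and Tassion \cite{BT}, the reflection argument for two-point functions found in Cerf \cite{Cerf}, and the use of decision trees from \cite{OSSS,DRT}.

\section{Proof of the main result.}\label{s2}
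The proof has four parts. We first stop the dual paths at times of order $T$. We then show that a change of $T$ is compensated by a small change of $\alpha$, up to an error involving pivotal boxes (Proposition \ref{interp}). If $\alpha_*<\alpha_c$, then between these values both connection and disconnection are fairly cheap, and the error can be absorbed (Proposition \ref{surgery}). The stopped model would then have a whole interval of densities with neither percolation nor fast decay, which a decision tree argument rules out.

Two geometric lemmas are proved in section \ref{s3}. The standard facts (F1)--(F5) are in the appendix. Constants $c,C$ depend on $d$, $R$ and any parameters declared fixed, and $T$ is always assumed large.

\subsection{The stopped model.}
Add at each site an independent Poisson process of \emph{sources} with intensity
\[
\lambda_T(t)=(t-T)_+/T^2,
\]
and give the sources independent Bernoulli($\alpha$) labels. The \emph{lineage} from $(x,t)$ follows the arrows until it reaches a source. Let $\eta_t(x)$ be the label of that source, and put $\omega=\eta_0$. The lineage of a site $x$ means the one from $(x,0)$.

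Write $\pr=\pr_{T,\alpha}$ for the law, and $X_z$ for the arrows and labelled sources at $z$. The $X_z$ are independent, and $\pr$ is invariant under the symmetries of $\Z^d$. Since no lineage stops before time $T$, we have $\pr_{T,\alpha}(A)\to\mu_\alpha(A)$ as $T\to\infty$, uniformly in $\alpha$, for every event $A$ depending on finitely many sites.

A lineage \emph{travels more than $r$} if it leaves the ball of radius $r$ about its starting site. Let $\cL(x,r)$ be the event that some lineage started in $B_{10r}(x)\times[0,\infty)$ does so. This event is determined by the $X_z$ with $z\in B_{11r}(x)$. By (F1), for $r\ge T^{5/2}$,
\begin{equation}\label{travel}
\pr(\mbox{a given lineage travels more than }r)\le2e^{-r/2},\qquad \pr(\cL(x,r))\le e^{-cr}.
\end{equation}
The \emph{truncation} of $\omega$ at distance $r$ closes every site whose lineage travels more than $r$. Its value at $x$ is determined by the variables in $B_r(x)$.

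Let $A$ be an increasing event depending on $\omega$ at $N<\infty$ sites. A set of sites is \emph{pivotal} if $A$ holds when all of them are opened and fails when all of them are closed. Any superset of a pivotal set is pivotal. A source, or a space-time point, is pivotal if the set of sites whose lineages reach it is pivotal. Russo's formula, applied to the labels, gives
\begin{equation}\label{russo}
\partial_\alpha\pr(A)=\E[\mbox{number of pivotal sources}].
\end{equation}
For $\Lambda\subset\Z^d$, let $\Piv(\Lambda)$ be the event that the set of sites whose lineages visit $\Lambda$ is pivotal. It increases with $\Lambda$, and it is \emph{independent of} $(X_z:z\in\Lambda)$. Put
\[
\pi(r)=\sum_x\pr(\Piv(B_r(x))),\qquad r_j=2^j\lceil T^3\rceil,\qquad \Delta=\sum_{j\ge1}e^{-\sqrt{r_j}}\pi(r_j).
\]
A lineage visits at most $CT$ sites on average, so
\begin{equation}\label{trivial}
\pi(r)\le CNTr^d.
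\end{equation}

\subsection{Interpolation.}
Let $h(x,y)$ be the probability that independent walks from $x$ and $y$ ever meet.

\begin{Lemma}\label{wick}
Let $\phi\ge0$ have finite support, and put $v=\sum_{x,y}\phi(x)\phi(y)h(x,y)$. For all $t\ge0$ and $u>0$,
\[
\pr\Big(\Big|\sum_x\phi(x)(\eta_t(x)-\alpha)\Big|>u\Big)\le2e^{-u^2/2v}.
\]
\end{Lemma}
\begin{proof}
Give the sources independent fair signs, and let $\sigma(x)$ be the sign reached from $(x,t)$. A centred variable with values in $[-1,1]$ lies below a fair sign in the convex order. Hence the even moments of our sum are at most those of $\sum_x\phi(x)\sigma(x)$.

Now $\E[\sigma(x_1)\cdots\sigma(x_{2n})]$ is the probability that every source receives an even number of the $2n$ lineages. Consider the sites occupied by an odd number of the unstopped arrow paths. They form a system of annihilating walks, and on this event the system dies out. Construct it from $2n$ independent walks, removed in pairs when they meet. A union bound over pairings gives
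\[
\E[\sigma(x_1)\cdots\sigma(x_{2n})]\le\sum_{\mbox{\scriptsize pairings}}\ \prod_{\mbox{\scriptsize pairs }\{i,j\}}h(x_i,x_j).
\]
So the $2n$th moment is at most $(2n-1)!!\,v^n$. Sum the series for $\cosh$ and apply Markov's inequality.
\end{proof}

From now on $a=1/200$ and $\eps(T)=T^{-a}/a$.

\begin{Proposition}\label{interp}
For all large $T$, all $\alpha\in(0,1)$ and all $A$ as above,
\[
T\,|\partial_T\pr(A)|\le T^{-a}\partial_\alpha\pr(A)+e^{-T^a}\pi(r_0)+\Delta.
\]
\end{Proposition}
\begin{proof}
\textbf{Step 1. The derivative.} Given the arrows, the $N$ relevant paths form a forest with finitely many edges. The conditional probability of $A$ is a polynomial in $\alpha$ and in the probabilities that the edges carry no source. These probabilities have $T$-derivatives that are locally bounded, uniformly in the forest. So we may differentiate, obtaining the usual formula for adding a Poisson point:
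\begin{equation}\label{dT}
T\partial_T\pr(A)=\int_T^\infty w(t)\sum_x\E\big[\I\{(x,t)\mbox{ pivotal}\}(\eta_t(x)-\alpha)\big]dt,\qquad w(t)=\frac{2t-T}{T^2}.
\end{equation}

Let $s=\sqrt T$, let $p_s$ be the transition kernel of the walk, and put
\[
m(x,t)=\sum_{|y-x|\le T}p_s(x,y)(\eta_{t+s}(y)-\alpha).
\]
Condition on all the data outside the time interval $(t,t+s]$. Condition also on the course during that interval, including labels, of the relevant lineages that are not at $x$ at time $t$. This determines whether $(x,t)$ is pivotal.

Until it meets one of these lineages, the lineage from $(x,t)$ is an independent walk, stopped at rate $\lambda_T$ with a fresh label. If meetings during $(t,t+s]$ were ignored, the conditional mean of $\eta_t(x)-\alpha$ would be
\[
e^{-\int_t^{t+s}\lambda_T}\sum_yp_s(x,y)(\eta_{t+s}(y)-\alpha).
\]
Ignoring them changes this mean by at most the conditional probability of a meeting. So each expectation in (\ref{dT}) has modulus at most $\E[\I\{(x,t)\mbox{ pivotal}\}\,g(x,t)]$, where
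\[
g(x,t)=|m(x,t)|+e^{-T}+\I\{\mbox{a merger follows }(x,t)\}.
\]
Here a merger follows $(x,t)$ if the lineage from $(x,t)$ coalesces during $(t,t+s]$ with the lineage of a site from which it was distinct at time $t$.

The \emph{tree} of a source $e$ is the union of the lineages of sites that end at $e$. Put
\[
W(e)=\int_T^\infty w(t)\sum_{x:\,(x,t)\in\,\mathrm{tree}(e)}g(x,t)\,dt.
\]
If a point of the tree is pivotal, then so is $e$. If moreover $e$ lies at the site $z$, then $\Piv(\{z\})$ occurs. Let $W_z$ be the sum of $W(e)\I\{W(e)>T^{-a}\}$ over the sources at $z$. By (\ref{russo}),
\begin{equation}\label{split}
T|\partial_T\pr(A)|\le T^{-a}\partial_\alpha\pr(A)+\sum_z\E[W_z\,\I\{\Piv(\{z\})\}].
\end{equation}

\textbf{Step 2. Localisation.} Let $G_j$ be the event that $\cL(z,r_j/20)$ fails and that the lineages of all sites in $B_{r_j/2}(z)$ stop before time $r_j$. Then $\pr(G_j^c)\le e^{-cr_j}$.

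On $G_j$, the trees of the sources at $z$ lie in $B_{r_j/20}(z)\times[0,r_j]$. Both $G_j$ and $W_z\I\{G_j\}$ are determined by the variables in $B_{r_j}(z)$, and $W_z\I\{G_j\}\le Cr_j^{d+2}$. Decompose according to the first $j$ for which $G_j$ holds, and use independence from $\Piv(B_{r_j}(z))$. The sum in (\ref{split}) is then at most
\[
Cr_0^{d+2}\,\pr(W_z>0,\,G_0)\,\pi(r_0)+\Delta.
\]

\textbf{Step 3. Heavy trees are rare.} Let $b=1/100$ and $\tau=T^{1+b}$. It remains to show that $\pr(W_z>0,\,G_0)\le\exp(-cT^b)$. Each of the following fails with at most such a probability.

(i) The lineages of all sites in $B_{r_0}(z)$ stop before time $\tau$, and their unstopped arrow paths are in $B_{2r_0}(z)$ at time $\tau$. This follows from the form of $\lambda_T$ and a Poisson tail bound.

(ii) For each $y\in B_{2r_0}(z)$, at most $T^{3b}$ of the sites occupied by lineages at time $T$ are carried by the arrows to $(y,\tau)$. Indeed, by (F3), the set of all $x$ for which $(x,T)$ is carried there has at most $T^{1+2b}$ points, except with probability $C\exp(-T^b/3)$. This set is independent of the occupied set. Given such a set, by (F2), at least $k$ of its points are occupied with probability at most $(CT^{2b})^k/k!$. Take $k=\lfloor T^{3b}\rfloor$.

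(iii) $\int_T^\tau\sum_{x\in B_{r_0}(z)}\I\{|m(x,t)|>T^{-1/16}\}\,dt\le1$. This follows from Lemma \ref{wick} and Markov's inequality. Here $v$ is at most the probability that two walks from one point meet after time $s$, so that $v\le Cs^{-1/2}=CT^{-1/4}$.

Suppose $G_0$ and (i)--(iii) hold. After time $T$, the tree of a source $e$ at $z$ has at most $T^{3b}$ points at each time, and at most $T^{3b}$ mergers. Also $w\le2T^{b-1}$ on $[T,\tau]$. Therefore
\[
W(e)\le2T^{b-1}\big(T^{1+4b}(T^{-1/16}+e^{-T})+1+sT^{6b}\big)\le CT^{-1/80}\le T^{-a},
\]
and so $W_z=0$.
\end{proof}

\begin{Corollary}\label{compare}
If $T$ is large and $\alpha\pm\eps(T)\in[0,1]$, then
\[
\pr_{T,\alpha-\eps(T)}(A)-Ne^{-T^a/2}\le\mu_\alpha(A)\le\pr_{T,\alpha+\eps(T)}(A)+Ne^{-T^a/2}.
\]
\end{Corollary}
\begin{proof}
Insert (\ref{trivial}) in Proposition \ref{interp}, and integrate along the curves $u\mapsto(u,\alpha\pm\eps(u))$ for $u\in[T,\infty)$.
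\end{proof}

\begin{Lemma}\label{criterion}
The bound (\ref{decay}) holds for every $\alpha<\alpha_*$.
\end{Lemma}
\begin{proof}
Write $u_n(\alpha)=\mu_\alpha(B_n\lr\partial B_{2n})$. Cover $\partial B_{10n}$ and $\partial B_{20n}$ by boundedly many balls of radius $n$ centred on them. A path between the two spheres crosses a translate of the annulus from $B_n$ to $\partial B_{2n}$ at each end. These two crossings are independent in the stopped model truncated at distance $n$. Corollary \ref{compare}, used twice with $T=n^{1/3}$, gives
\[
u_{10n}(\alpha-2\eps(n^{1/3}))\le C_1u_n(\alpha)^2+e^{-n^c}.
\]
Choose $\alpha_0>\alpha$ with $\liminf u_n(\alpha_0)=0$, and then a large $n_0$ with $C_1u_{n_0}(\alpha_0)\le e^{-4}$. Put $n_k=10^kn_0$ and $\alpha_{k+1}=\alpha_k-2\eps(n_k^{1/3})$. Then $\alpha_k>\alpha$ for all $k$. By induction $C_1u_{n_k}(\alpha_k)\le\exp(-4q^k)$, where $q=\min(3/2,10^c)$. This implies (\ref{decay}).
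\end{proof}

\subsection{Absorbing the error.}
Say that a law satisfies $\mathrm X(\kappa,n)$ if $B_m\lr\partial B_{2m}$ has probability at least $\kappa$ for all $1\le m\le n$. Let $E_n^\delta$ be the increasing event that any two points of $B_n$ are joined by a path in $B_{7n}$ with at most $n^{4\delta}$ closed sites.

\begin{Lemma}\label{connect}
Fix $\kappa,\delta,\beta\in(0,1)$. In (a) and (b), suppose that $\alpha\ge\beta$ and that $\pr_{T,\alpha}$ satisfies $\mathrm X(\kappa,n)$, where $n\ge2$.
\begin{enumerate}
\item[(a)] If $|x-y|\le n$, then $\pr(x\lr y\mbox{ in }B_{2n}(x))\ge n^{-C}$.
\item[(b)] If $n$ is large and $T^3\le n^\delta$, then $\pr(E_n^\delta)\ge1-\exp(-n^{\delta/2})$.
\item[(c)] If $\beta>\alpha_*$, then $\mu_\beta(E_n^\delta)\ge1-\exp(-n^{a\delta/4})$ for all large $n$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{disconnect}
Let $\alpha_*<\beta<\alpha_c$ and $0<\nu\le a/10$. For all large integers $\rho$, with $M=\lceil\exp(\rho^\nu)\rceil$,
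\[
\mu_\beta(B_\rho\not\lr\partial B_M)\ge M^{-2d}.
\]
\end{Lemma}

These lemmas remove the volume factor $N$ from Corollary \ref{compare} for crossing events. For the rest of this section $\delta=a/20$ and $\gamma=a\delta/5$.

\begin{Proposition}\label{surgery}
Suppose $\alpha_*<\beta<\beta'<\alpha_c$. There is $T_0$ such that the following holds whenever
\begin{equation}\label{region}
T\ge T_0,\qquad \beta+2\eps(T)\le\alpha\le\beta'-2\eps(T).
\end{equation}
If $L\ge1$, $0\le m\le L/2$ and $A=\{B_m\lr\partial B_L\}$, then
\begin{equation}\label{uniform}
\mu_\beta(A)-T^{-1}L^{-10d}\le\pr_{T,\alpha}(A)\le\mu_{\beta'}(A)+T^{-1}L^{-10d}.
\end{equation}
If also $r_0\le(\log L)^{9/a}$, then
\begin{equation}\label{influence}
\pi(r_0)\le2\exp(r_0^{5\delta})\,\partial_\alpha\pr(A)+L^{-10d}.
\end{equation}
\end{Proposition}
\begin{proof}
Put $\kappa=\frac12\inf_n\mu_\beta(B_n\lr\partial B_{2n})>0$. The constants below, and hence $T_0$, depend only on $d,R,\beta,\beta'$. We argue by induction on $L$, assuming (\ref{uniform}) throughout (\ref{region}) for all smaller $L$. The main claim is that
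\begin{equation}\label{claim}
\pi(r)\le\exp(r^{5\delta})\,\partial_\alpha\pr(A)+\Delta\qquad\mbox{whenever } r=r_j\le(\log L)^{9/a}.
\end{equation}

Fix such an $r$, and put $\rho=\lfloor r/100\rfloor$ and $M=\lceil\exp((2r)^{\gamma/2})\rceil$. Since $r\ge T_0^3$, the number $L$ is large and $16M<L$. The induction hypothesis and Lemmas \ref{connect} and \ref{disconnect} show that $\pr$ satisfies $\mathrm X(\kappa,8M)$ and that
\begin{equation}\label{apriori}
\pr(B_{2r}\not\lr\partial B_M)\ge\tfrac12M^{-2d},\qquad \pr(E^\delta_{4\rho})\ge1-e^{-r^\gamma}.
\end{equation}
For the second bound use Lemma \ref{connect}(b) if $T^3\le(4\rho)^\delta$. Otherwise use part (c) and Corollary \ref{compare}.

Let $U=B_m$ and $V=\Z^d\setminus B_{L-1}$. Let $\cC_U$ consist of $U$ and all sites joined to it by open paths, and define $\cC_V$ likewise. Put
\[
K(x,n)=A^c\cap\{\cC_U\mbox{ and }\cC_V\mbox{ both meet }B_n(x)\},
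\]
and note that $K(x,n)\subset\Piv(B_n(x))$.

\textbf{Step 1. Breaking the connection.} Let $H$ be the event that $\cC_U$ and $\cC_V$ both meet $B_{3M+1}(x)$, and that no lineage of a site outside $B_{3M}(x)$ visits $B_{2M}(x)$. It is determined by the variables outside $B_{2M}(x)$. Define two decreasing events,
\[
D_1=\{\mbox{no open path from $U$ to $V$ avoids }B_{2r}(x)\},\qquad D_2=\{B_{2r}(x)\not\lr\partial B_M(x)\}.
\]
If $\Piv(B_r(x))$ occurs while $\cL(x,r)$ and $\cL(x,M)$ fail, then the set $B_{2r}(x)$ is pivotal and $H\cap D_1$ occurs.

Condition on the variables outside $B_{2M}(x)$. By (\ref{travel}) and (\ref{apriori}), $D_2$ has conditional probability at least $M^{-2d}/4$. By (F4) it is conditionally positively correlated with $D_1$. At least one of $U,V$ is disjoint from $B_M(x)$, so $D_1\cap D_2\subset A^c$. Thus $\pr(H\cap D_1)\le4M^{2d}\pr(K(x,4M))$. Summing over $x$,
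\begin{equation}\label{step1}
\pi(r)\le4M^{2d}\sum_x\pr(K(x,4M))+e^{-cr}\pi(11r)+e^{-cM}\pi(11M).
\end{equation}

\textbf{Step 2. Bringing the clusters together.} Explore $\cC_U$ within $B_L$, finding the state of each queried site by revealing $X_z$ along its lineage. Let $Z$ be the set of revealed sites. Condition on this exploration, and suppose that $A$ fails and that $\cC_U$ contains a point $z\in B_{4M}(x)$. Then $z\in Z$.

Let $y\in B_{4M}(x)$. With conditional probability at least $M^{-C}$, either $y$ is within distance $\rho+1$ of $Z$, or it is joined to such a site by an open path in $B_{20M}(x)$. To see this, resample the variables in $Z$ to obtain a configuration of law $\pr$. With probability at least $(8M)^{-C}-CM^de^{-\rho/2}$, the new configuration joins $y$ to $z$ in $B_{16M}(y)$, and no lineage of a site in that ball travels more than $\rho$. The part of the path at distance greater than $\rho$ from $Z$ is then open in $\omega$ as well.

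By (F4) this increasing event is conditionally positively correlated with $\{y\in\cC_V\}$. Summing over $y$ and $x$ gives
\[
\sum_x\pr(K(x,4M))\le M^C\sum_u\pr\big(A^c,\ u\in\cC_V,\ \mathrm{dist}(u,Z)\le\rho+1\big).
\]
On the last event, the lineage of some site $y'$ within distance one of $\cC_U$ visits $B_{\rho+1}(u)$. If $|y'-u|\le3\rho$, then $K(u,4\rho)$ occurs. Otherwise $3\cdot2^i\rho<|y'-u|\le6\cdot2^i\rho$ for some $i\ge0$, and both $\cL(u,2^i\rho)$ and $K(u,7\cdot2^i\rho)$ occur. Hence
\begin{equation}\label{step2}
\sum_x\pr(K(x,4M))\le M^C\sum_u\pr(K(u,4\rho))+M^C\sum_{i\ge0}e^{-c2^i\rho}\pi(11\cdot2^i\rho).
\end{equation}

\textbf{Step 3. Creating a pivotal source.} Let $F$ be the event that the translate of $E^\delta_{4\rho}$ to $u$ occurs, and that no lineage of a site in $B_{28\rho}(u)$ travels more than $\rho$. It is determined by the variables in $B_r(u)$, so
\[
\pr(K(u,4\rho)\setminus F)\le2e^{-r^\gamma}\pr(\Piv(B_r(u))).
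\]
On $K(u,4\rho)\cap F$ there is a set $S\subset B_{28\rho}(u)$ of at most $k=\lfloor r^{4\delta}\rfloor$ sites such that setting the labels of their sources to $1$ produces $A$. Take $S$ minimal, and relabel the sources of all but one of its sites. The source of the remaining site is then pivotal, and it lies in $B_r(u)$.

There are at most $(Cr^d)^k$ choices for the sites whose sources are relabelled. For each choice, the law of the relabelled system has density at most $\alpha^{-k}$ with respect to $\pr$. By (\ref{russo}),
\begin{equation}\label{step3}
\sum_u\pr(K(u,4\rho))\le\exp(Cr^{4\delta}\log r)\,\partial_\alpha\pr(A)+2e^{-r^\gamma}\pi(r).
\end{equation}

Combine (\ref{step1})--(\ref{step3}), recalling that $\log M\le Cr^{\gamma/2}$. The terms $\pi(n)$ with $n\le r$ have total coefficient at most $1/2$, and move to the left side. In the others, round $n$ up to the next $r_i$. The resulting coefficient of $\pi(r_i)$ is at most $e^{-cr_i}$. This proves (\ref{claim}).

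\textbf{Step 4. Closing the induction.} In the sum defining $\Delta$, use (\ref{claim}) for $r_j\le(\log L)^{9/a}$ and (\ref{trivial}) for the other terms. This gives
\[
\Delta\le e^{-T}\partial_\alpha\pr(A)+\tfrac12\Delta+T^{-2}L^{-10d}.
\]
Since $\Delta<\infty$, this and (\ref{claim}) prove (\ref{influence}).

Next, $r_0^{5\delta}\le2T^{3a/4}$. If instead $r_0>(\log L)^{9/a}$, then $T^a\ge c(\log L)^3$, and (\ref{trivial}) gives $e^{-T^a}\pi(r_0)\le T^{-2}L^{-10d}$. (This case does not use the induction hypothesis, and so starts the induction.) In both cases Proposition \ref{interp} yields, throughout (\ref{region}),
\[
|\partial_T\pr(A)|\le2T^{-1-a}\partial_\alpha\pr(A)+T^{-2}L^{-10d}.
\]
The curves $u\mapsto(u,\alpha\pm2(\eps(T)-\eps(u)))$, $u\ge T$, stay in (\ref{region}). Integrating along them gives (\ref{uniform}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
By Lemma \ref{criterion} it suffices to rule out $\alpha_*<\alpha_c$. Suppose this holds, and choose $\beta,\beta'$ as in Proposition \ref{surgery}. Fix $T$ so large that (\ref{region}) describes an interval $I$ of positive length. Constants may now depend on $T$.

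Put $\theta_L(\alpha)=\pr_{T,\alpha}(0\lr\partial B_L)$. The upper bound in (\ref{uniform}) shows that $\theta_L\to0$ uniformly on $I$. The lower bound, applied to $B_L\lr\partial B_{2L}$, and a union bound show that
\begin{equation}\label{lower}
\theta_L\ge cL^{-d}\quad\mbox{on }I.
\end{equation}

Let $L=n^2$. Determine whether $0\lr\partial B_L$ by choosing $k$ uniformly in $\{1,\dots,L\}$ and exploring the clusters of $\partial B_k$ within $B_L$. A given site is queried with probability at most $Cb$, where $b=\theta_n+1/n$. A given $X_z$ is therefore revealed with probability at most
\[
C\sum_y\min(b,e^{-|y-z|/2})\le C\sqrt b.
\]
Resampling $X_z$ can change the outcome only on $\Piv(\{z\})$. So (F5), (\ref{influence}) and (\ref{lower}) give, for large $n$,
\[
\partial_\alpha\log\theta_{n^2}\ge c\,(\theta_n+1/n)^{-1/2}\quad\mbox{on }I.
\]

Take $\alpha_0=\max I$ and $n_0$ large, and define
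\[
b_i=\theta_{n_i}(\alpha_i)+1/n_i,\qquad n_{i+1}=n_i^2,\qquad \alpha_{i+1}=\alpha_i-b_i^{1/4}.
\]
As long as $\alpha_{i+1}\in I$, integration gives $\theta_{n_{i+1}}(\alpha_{i+1})\le\exp(-cb_i^{-1/4})$. Since $b_0$ is small, induction shows that $b_{i+1}\le2b_i^2$ and that every $\alpha_i$ lies in $I$. Thus $b_i$ decays doubly exponentially. But the same bound and (\ref{lower}) force $b_i\ge c(2^i\log n_0)^{-4}$. This is a contradiction. \qed

\section{Passage times and disconnection}\label{s3}

\textbf{Proof of Lemma \ref{connect}.}
Let $0\le\ell<m\le n$. A path from $B_m$ to $\partial B_{2m}$ that starts in $B_\ell(u)$, with $u\in B_m$, must reach $\partial B_m(u)$. Cover $B_m$, and then $\partial B_m(u)$, by balls of radius $\ell$. A union bound and symmetry give a point $w\in\partial B_m$, with $w_1=m$, such that
\begin{equation}\label{aim}
\pr(B_\ell\lr B_\ell(w)\mbox{ in }B_m)\ge c\kappa\,((\ell+1)/m)^{2d}.
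\end{equation}

(a) Take $\ell=0$ and reflect in the hyperplane $\{x_1=m\}$. By (F4), the origin is joined to $2me_1$ through $w$ with probability at least $cm^{-4d}$. One can pass from $x$ to $y$ by at most $d$ such coordinate moves and $d$ unit steps. A further use of (F4) proves (a).

(b) Fix $K\ge2$ with $K^\delta\ge4d$, and take $\ell=\lfloor m/K\rfloor$. Let $\rho=\lceil n^\delta\rceil$ and work with the truncation of $\omega$ at distance $\rho$. By (\ref{travel}), the event in (\ref{aim}) still has probability at least some constant $\kappa'>0$.

Let $S_k$ be the set of sites that can be reached from $B_\ell$, within $B_m$, by stepping onto at most $k$ closed sites. The event $\{S_k=S\}$ depends only on sites within distance one of $S$. It is therefore independent of the sites at distance at least $2\rho+2$ from $S$.

Given this event, one of two things happens with probability at least $\kappa'$. Either $B_\ell(w)\cap B_m$ is within distance $2\rho+2$ of $S$, or an open path joins it to a site at that distance. In both cases $S_{k+d(2\rho+2)}$ meets $B_\ell(w)$. Repeat this $\rho$ times. Except with probability $(1-\kappa')^\rho$, the two balls are joined in $B_m$ by a path with at most $Cn^{2\delta}$ closed sites.

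With probability at least $1-\exp(-n^{\delta/2})$, this holds for every $m\le n$ and for every image under a lattice symmetry that takes $0$ into $B_{7n}$. Assume this event. Join two points at distance at most $j\le2n$ by the moves in (a). This uses at most $2d$ of the paths just found and $d$ unit steps. It leaves at most $4d$ gaps of length at most $j/K$, which we fill recursively. The resulting path stays within distance $3j$ of its starting point. The largest number $D(j)$ of closed sites used satisfies
\[
D(j)\le4d\,D(j/K)+Cn^{2\delta}.
\]
Hence $D(2n)\le Cn^{3\delta}\le n^{4\delta}$.

(c) Take $T=n^{\delta/3}$. By Corollary \ref{compare}, for large $n$ the law $\pr_{T,\beta-\eps(T)}$ satisfies $\mathrm X(\kappa_1,n)$ with $\kappa_1>0$ independent of $n$. Apply (b), and then the corollary again. \qed

\medskip
The next proof uses a weak form of the isoperimetric inequality in a discrete cube. If a set and its complement each have at least $v$ points, then each has at least $c\sqrt v$ points adjacent to the other.

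To \emph{sprinkle} at level $p$ means to set the label of each source to $1$ independently with probability $p$. This increases $\alpha$ by at most $p$.

\medskip
\noindent\textbf{Proof of Lemma \ref{disconnect}.}
Suppose the bound fails for arbitrarily large $\rho$. We show that there is percolation at a density $\beta+o(1)$, where $o(1)$ refers to these values of $\rho$. This contradicts $\beta<\alpha_c$.

Put
\[
l=\rho^{2d+5},\qquad \delta=\frac{\nu}{10(2d+5)},\qquad k=l^{4\delta}=\rho^{2\nu/5}.
\]
The \emph{blocks} are the cubes $lv+[0,l)^d$, $v\in\Z^d$. Let $Q_n$ be the union of the blocks with $v\in[-n,n)^d$. A site is \emph{easy} if the translate of $E^\delta_{\rho+1}$ to it occurs. A block is \emph{easy} if the translate of $E^\delta_l$ to $lv$ occurs.

Let $G(n,\zeta)$ be the event that, for some open cluster of $\omega$ restricted to $Q_{2n}$, a proportion at least $1-\zeta$ of the blocks of $Q_n$ are easy and met by that cluster. This event is increasing, and for $n\ge8$ it depends only on $Q_{2n}$.

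\textbf{Step 1. The first scale.} Let $n=\lfloor M/(10l)\rfloor$ and $T=(\log M)^{2/a}$, so that $T^{5/2}\le\rho$. Work under $\pr_{T,\beta+\eps(T)}$, with clusters taken in $Q_{2n}$. Let $\mathcal W$ be the union of the clusters that reach the boundary of $Q_{2n}$. The following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] $\mathcal W$ meets $B_\rho(x)$ for every $x\in Q_n$.
\item[(ii)] No lineage of a site in $Q_{2n}$ travels more than $\rho$.
\item[(iii)] At least $99\%$ of the blocks of $Q_n$ are easy.
\item[(iv)] Every cube of side $5l$ in $Q_{2n}$ has at most $\rho^{d+2}$ sites that are not easy.
\end{enumerate}
Here (i) follows from our supposition and Corollary \ref{compare}, and (ii) follows from (\ref{travel}). By Lemma \ref{connect}(c) and the corollary, a site or block fails to be easy with probability at most $\exp(-\rho^c)$. Markov's inequality then gives (iii).

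If (iv) fails in a given cube, that cube contains $\rho$ non-easy sites at mutual distances greater than $20\rho$. After truncation at distance $\rho$ the corresponding events are independent. The probability is thus at most $(Cl^d\exp(-\rho^c))^\rho\le e^{-\rho}$, and there are at most $M^d$ cubes.

Assume (i)--(iv). Sprinkle $J=\lceil2d\log M\rceil$ times at level $p=(\log M)^{-2}$, keeping the set $\mathcal W$ fixed. With $m=\lceil\sqrt n\rceil$, put
\[
\Lambda_j=Q_{n-2jm},\qquad \Lambda_j'=Q_{n-(2j-1)m}.
\]
Let $N_j$ be the number of clusters that meet $\mathcal W\cap\Lambda_j$ after round $j$.

Suppose that before round $j$ no cluster meets $99\%$ of the blocks of $\Lambda_j'$. Let $\cC$ be a cluster meeting $\mathcal W\cap\Lambda_j$. It meets at least $m$ blocks of $\Lambda_j'$. By isoperimetry, at least $cn^{1/4}$ of these are adjacent to a block that it misses.

Consider the cube of side $5l$ concentric with one of these blocks. It contains at least $l$ sites within distance $\rho$ of $\cC$, and at least $l$ sites at greater distance. By isoperimetry and (iv), it contains an easy site $x$ at distance exactly $\rho+1$ from $\cC$. By (i), a different cluster meets $\mathcal W\cap B_\rho(x)\subset\mathcal W\cap\Lambda_{j-1}$. A path in $B_{8\rho}(x)$ with at most $k$ closed sites joins the two clusters.

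By (ii), we can select $cn^{1/4}$ such paths with disjoint sets of sources. Round $j$ fails to open one of them with probability at most $\exp(-cn^{1/4}p^k)$, and $p^k=M^{-o(1)}$. Take a union bound over clusters and rounds. With probability $1-o(1)$, we have $N_j\le N_{j-1}/2$ in every round in which our supposition holds.

Since $N_0\le M^d$ and $N_J\ge1$, the supposition must fail in some round. Each $\Lambda_j'$ fills a proportion $1-o(1)$ of $Q_n$, so by (iii) the final configuration lies in $G(n,0.03)$. As $Jp=o(1)$, Corollary \ref{compare} gives
\begin{equation}\label{seed}
\mu_{\beta_0}(G(n,0.03))=1-o(1)\quad\mbox{for some }\beta_0=\beta+o(1).
\end{equation}

\textbf{Step 2. Larger scales.} Fix a large even number $K_0$, and then take $\rho$ large. Put $n_0=n$, $\zeta_0=0.03$ and
\[
K_i=2^iK_0,\qquad n_{i+1}=K_in_i,\qquad T_i=(\log n_i)^{2/a},
\]
\[
\beta_{i+1}=\beta_i+2\eps(T_i)+(\log n_i)^{-2},\qquad \zeta_{i+1}=\zeta_i+(11/K_i)^d.
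\]
Then $\zeta_i\le1/10$ for all $i$, and $\beta_\infty=\sup_i\beta_i=\beta+o(1)$. Let $q_i=1-\mu_{\beta_i}(G(n_i,\zeta_i))$.

Work under $\pr_{T_i,\beta_i+\eps(T_i)}$. For $u\in\Z^d$ with $|u|<K_i$, call $u$ \emph{good} if the translate of $G(n_i,\zeta_i)$ by $n_ilu$ occurs. Truncate at distance $T_i^3$. The errors from this truncation and from Corollary \ref{compare} are at most $\exp(-c(\log n_i)^2)$. Indices at distance greater than $5$ are now independent. So, except with probability $(2K_i)^{2d}q_i^2$ plus these errors, all bad indices lie in a single ball of radius $5$. The indices outside that ball form a connected set.

The cubes belonging to adjacent good indices overlap in half their volume. Since $\zeta_i\le1/10$, their two clusters meet at least $cn_i^d$ common easy blocks. At least $n_i^2$ of these give connecting paths with disjoint sets of sources, each path having at most $k$ closed sites.

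Sprinkle at level $(\log n_i)^{-2}$. Because $k\le\sqrt{\log n_i}$, each path is opened with probability at least $1/n_i$. So all these clusters merge, except with probability $CK_i^de^{-n_i}$. The cubes whose indices have all coordinates odd tile $Q_{n_{i+1}}$, and at most $11^d$ of them were discarded. Thus $G(n_{i+1},\zeta_{i+1})$ occurs. Corollary \ref{compare} now gives
\[
q_{i+1}\le(2K_i)^{2d}q_i^2+n_i^{-10d}.
\]
Since $n_i\ge K_i$, induction from (\ref{seed}) shows that $q_i\le K_i^{-5d}$ for all $i$.

Under $\mu_{\beta_\infty}$, therefore, with probability at least $1/2$, at least half the blocks of $Q_{n_i}$ meet a cluster of diameter at least $n_i$. By translation invariance, a fixed block does so with probability at least $1/4$. Letting $i\to\infty$ produces an infinite cluster. \qed

\section{Appendix: Facts about lineages and product spaces}

\textbf{(F1) Proof of (\ref{travel}).} A lineage survives for time $T+T\sqrt r$ with probability at most $e^{-r/2}$. This time is at most $2r^{9/10}$. So the probability $f(t)$ that a lineage started at time $t$ makes at least $n=\lfloor r/R\rfloor-1$ jumps is at most $2e^{-r/2}$. This gives the first bound.

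Since $\lambda_T$ is increasing, we also have $f(t)\le(1+\lambda_T(t))^{-n}$. Counting the possible first arrows of a long lineage gives $\pr(\cL(x,r))\le Cr^d\int_0^\infty f(t)\,dt\le e^{-cr}$.

\medskip
\noindent\textbf{(F2) Occupied sites.} Let $\xi_t$ be the set occupied at time $t$ by coalescing walks started from every site. For distinct $x_1,\dots,x_k$,
\[
\pr(x_1,\dots,x_k\in\xi_t)\le(C/t)^k.
\]
The case $k=1$ is in \cite{BG} for the simple walk, and in \cite{BK} for general walks. The extension to all $k$ is a negative correlation property going back to \cite{Arr}, which we verify.

The inequality $\pr(\xi\mbox{ meets every }A_i)\le\prod_i\pr(\xi\mbox{ meets }A_i)$, for disjoint sets $A_i$, holds for deterministic $\xi$. Consider a step that, with some fixed probability, moves any particle at $x$ to $y$. The preimages of the $A_i$ remain disjoint. When the move is made, at most one of them gains $x$ and at most one loses it. So at most two factors change, and they do so in opposite directions. The step therefore preserves the inequality, and the process is a limit of compositions of such steps.

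\medskip
\noindent\textbf{(F3) Descendants of a point.} Let $Y_u$ be the number of sites $x$ for which $(x,\tau-u)$ is carried by the arrows to $(y,\tau)$. Then $Y_0=1$, and $Y$ jumps by $+1$ and by $-1$ at equal rates, each at most $Y$. Since $e^\theta+e^{-\theta}-2\le2\theta^2$ on $[0,1]$, the process $\exp(Y_u/(1+2u))$ is a supermartingale. Hence $\pr(Y_u>v)\le\exp(1-v/(1+2u))$.

\medskip
\noindent\textbf{(F4) Positive association.} Increasing events of $\omega$ are positively correlated under $\pr_{T,\alpha}$. This remains true after fixing the values of any collection of the $X_z$. It is a form of Harris's inequality \cite{Har}.

To check it, approximate by a bounded region of space-time with boundary values $0$, and let $t$ decrease. The fixed variables act on $\eta_t$ by deterministic increasing maps. The rest of the dynamics is a limit of single site updates, in which the probability that the new value is $1$ increases with the configuration. Such an update is an increasing function of the configuration and an independent uniform variable. Each step therefore preserves association, as does passage to the limit.

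\medskip
\noindent\textbf{(F5) The OSSS inequality} \cite{OSSS}, in the form used in \cite{DRT}. Let $A$ be an event depending on countably many independent variables $X_z$. Suppose that a possibly randomised algorithm determines $A$ after revealing almost surely finitely many of them. Then
\[
\pr(A)(1-\pr(A))\le\sum_z\pr(X_z\mbox{ is revealed})\;\pr(\mbox{resampling $X_z$ changes }\I\{A\}).
\]

\end{document}
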